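\documentclass[a4paper,11pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\hh}{\mathbb{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\OO}{\Omega}
\newcommand{\ui}{\imath}
\newcommand{\eps}{\epsilon}
\newcommand{\ov}{\overline}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Boundary rigidity and proper maps for functions of several quaternionic variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
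\maketitle

\begin{abstract}
We study boundary values and proper maps in the theory of slice-regular functions of $n$ non-commuting quaternionic variables. For $n\ge3$ we prove that a bounded slice-regular function on the unit ball is determined, up to a unit constant, by its modulus on any boundary set of positive measure. In particular, there are no non-constant inner functions. The same holds on axially symmetric slice domains with strictly pseudoconvex slices. We also prove that a bounded slice-regular map from the ball to any $\hh^N$, of modulus one on a boundary set of positive measure, is rational and extends across the whole sphere. No boundary regularity is assumed. These statements fail for $n\le2$, and they fail for holomorphic maps in every dimension. Finally, for every $n\ge2$ we determine all proper slice-regular self-maps of the ball and show that they are diffeomorphisms.
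\medskip

\noindent\emph{2020 MSC:} Primary 30G35; Secondary 32A30, 32A40, 32H35.
\medskip

\noindent\emph{Keywords:} Slice-regular functions, Quaternions, Inner functions, Proper maps, Boundary uniqueness.
\end{abstract}

\section{Introduction}

Our first purpose is to solve the \emph{inner function problem} for slice-regular functions of several quaternionic variables and, more generally, to find out how much of such a function is determined by its boundary modulus. In the complex case the answer is: very little. Aleksandrov \cite{Aleksandrov} and L\o w \cite{Low1} constructed non-constant bounded holomorphic functions on the unit ball $B^n\subset\C^n$ whose boundary values have modulus one almost everywhere. Maps are just as flexible. Every strictly pseudoconvex domain has a proper holomorphic map into a ball and into a polydisc \cite{Low2}, and there are proper maps $B^n\to B^{n+1}$ which are not rational \cite{Dor}. Rigidity needs an extra hypothesis. For $n\ge2$, proper maps between balls are rational if they are smooth enough at the boundary (Forstneri\v c \cite{Forstneric}), and they are automorphisms if the two dimensions agree (Alexander \cite{Alexander}).

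Slice-regular functions of one quaternionic variable go back to Gentili and Struppa \cite{GS}. In one variable the situation resembles that of the disc: inner functions abound \cite{MSS}, and the slice-regular bijections of the unit ball are the regular M\"obius transformations of Stoppato \cite{Stoppato}. Ghiloni and Perotti \cite{GP} developed the theory on open subsets of $\hh^n$, modelled on the ordered power series $\sum_\ell x_1^{\ell_1}\cdots x_n^{\ell_n}a_\ell$. Perotti \cite{Perotti} equipped it with Wirtinger operators and with Almansi-type decompositions, which separate the variables one at a time. Slice-regular maps of several variables serve as transition maps of quaternionic manifolds in \cite{GGS}, and Schur multipliers and Blaschke factors on the unit ball $\B^n\subset\hh^n$ are studied in \cite{AACS}. We know of no earlier treatment of the boundary modulus, or of proper maps, for $n\ge2$.

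The linear and algebraic parts of this theory can be read off from the points of $\hh^n$ whose coordinates commute, and there they run parallel to complex analysis. A condition on the modulus also involves all the other points. We show that this reverses the complex answers, and that the change occurs exactly at three variables. If $n\ge3$ and $f,g$ are bounded slice-regular functions on $\B^n$, then
\[
|f|=|g|\ \text{ on a subset of $\partial\B^n$ of positive measure}\quad\Longrightarrow\quad f=gu\ \text{ for a unit quaternion $u$}
\]
(Theorem \ref{teo:modulus}, which covers more general domains). If $n\ge3$ and $f:\B^n\to\hh^N$ is bounded and slice-regular, with $N$ arbitrary, then
\[
|f|=1\ \text{ on a subset of $\partial\B^n$ of positive measure}\quad\Longrightarrow\quad f\ \text{ is rational and $|f|=1$ on $\partial\B^n$}
\]
(Theorem \ref{teo:rational}). Thus the conclusion of Forstneri\v c's theorem holds with no boundary regularity at all. Both implications are false for $n\le2$.

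Our second purpose is the quaternionic counterpart of Alexander's theorem. The slice-regular self-maps of $\B^n$ are not closed under composition, so one cannot normalize by automorphisms. Nevertheless, for every $n\ge2$ we obtain the complete list of the proper ones, and all of them turn out to be diffeomorphisms (Theorem \ref{teo:Alexander}). The list reflects the order of the variables. A point $a\in\B^n$ is sent to $0$ by one of these maps if and only if $a=(0,\ldots,0,a_n)$, or $a$ is real and vanishes outside two \emph{consecutive} positions.

The paper is organized as follows. Section \ref{sec:prelim} puts slice-regular maps in matrix form and collects the facts from complex analysis that we use. In Section \ref{sec:exchange} we show that a condition on the modulus forces boundary equations which are holomorphic in one of the variables. They propagate to the interior and give an \emph{exchange identity} (Proposition \ref{pro:exchange}). When there is a variable on each side of the holomorphic one, this identity continues the map across the boundary. This is proved in Section \ref{sec:continuation} (Proposition \ref{pro:continuation}), together with the uniqueness theorem. Section \ref{sec:rational} contains the rationality theorem and the counterexamples in two variables. In Section \ref{sec:proper} we classify the proper self-maps of the ball.

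\section{Preliminaries}\label{sec:prelim}

\subsection{Slice-regular maps of several variables}

Let $\s=\{I\in\hh\,|\,I^2=-1\}$, and let $\ui$ denote the imaginary unit of $\C$. Given $z\in\C^n$ with $z_h=\alpha_h+\ui\beta_h$, and $J\in\s^n$, we set $z_J=(\alpha_1+J_1\beta_1,\ldots,\alpha_n+J_n\beta_n)\in\hh^n$. We write $z_I$ when all the $J_h$ are equal to $I\in\s$. For $\eps\in\{+,-\}^n$, the point $z^\eps$ is obtained from $z$ by conjugating the coordinates with $\eps_h=-$.

Let $D\subseteq\C^n$ be open and invariant under all the maps $z\mapsto z^\eps$, and let $\OO=\OO_D=\{z_J\,|\,z\in D,\ J\in\s^n\}$. Following \cite{GP}, a map $f:\OO\to\hh^N$ is \emph{slice-regular} if
\[
f(z_J)=\sum_{K\subseteq\{1,\ldots,n\}}J_KF_K(z).
\]
Here $J_K$ is the product of the $J_h$, $h\in K$, in increasing order. The maps $F_K\in\mathcal C^1(D,\hh^N)$ are odd in $\beta_h$ for $h\in K$ and even in $\beta_h$ for $h\notin K$, and for $h\notin K$ they satisfy $\partial_{\alpha_h}F_K=\partial_{\beta_h}F_{K\cup\{h\}}$ and $\partial_{\beta_h}F_K=-\partial_{\alpha_h}F_{K\cup\{h\}}$.

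We identify $\hh\otimes\C$ with the algebra $M_2(\C)$, in such a way that quaternionic conjugation is the restriction to $\hh$ of the Hermitian adjoint $A\mapsto A^*$. Its \emph{complex linear} extension is the anti-automorphism $A\mapsto A^c=\tr(A)-A$. A matrix is scalar if and only if $A=A^c$. Elements of $\hh^N$ are rows, so that $\hh^N\otimes\C$ is the space of complex $2\times2N$ matrices and $aa^*=|a|^2$ for $a\in\hh^N$.

For $I\in\s$, the matrices $P^\pm(I)=\frac12(1\mp\ui I)$ are complementary orthogonal projections of rank one, and every such pair arises in this way. They satisfy $IP^\pm=\pm\ui P^\pm$ and $(P^\pm)^c=P^\mp$. We write $P_h^\pm=P^\pm(J_h)$.

The \emph{matrix form} of $f$ is the holomorphic map $F=\sum_K\ui^{|K|}F_K:D\to\hh^N\otimes\C$. We always denote it by the corresponding capital letter. Since $P_h^++P_h^-=1$ and $\ui(P_h^+-P_h^-)=J_h$, we have
\begin{equation}\label{eq:rep}
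f(z_J)=\sum_{\eps\in\{+,-\}^n}P_1^{\eps_1}\cdots P_n^{\eps_n}F(z^\eps).
\end{equation}
This is a version of the representation formula of \cite{GP}. Conversely, let $F$ be holomorphic with $F(\ov z)=\ov{F(z)}$, where the bar on $\hh^N\otimes\C$ conjugates $\ui$ only. Then \eqref{eq:rep} defines a slice-regular map, with $F_K(z)=2^{-n}\sum_\eps\prod_{h\in K}(-\ui\eps_h)F(z^\eps)$.

At real points $F=f$. The slice product corresponds to the matrix product, and the Wirtinger operator $\theta_m$ of \cite{Perotti} corresponds to $\partial/\partial z_m$. From \eqref{eq:rep} we get $P^+(I)f(z_I)=P^+(I)F(z)$, and hence
\begin{equation}\label{eq:slice}
|f(z_I)|^2=\tr\big(P^+(I)F(z)F(z)^*\big)\quad\text{for every }I\in\s.
\end{equation}
In particular, $f$ is bounded if and only if $F$ is. If $f$ is a proper map to $\B^N$, then $FF^*\to1$ at the boundary of $D$.

\begin{remark}\label{rem:products}
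Formula \eqref{eq:rep} gives two rules for pointwise products. If $F$ does not depend on $z_1,\ldots,z_{h-1}$, then $z_hF$ is the matrix form of $x_hf$. If $F$ is $\C$-valued and does not depend on $z_{h+1},\ldots,z_n$, then $z_hF$ is the matrix form of $fx_h$.
\end{remark}

\subsection{Boundary values}

\emph{From now on $n\ge2$, and $D$ is bounded, connected, meets $\R^n$ and has a strictly pseudoconvex boundary of class $\mathcal C^2$.} The main example is $D=B^n$, for which $\OO=\B^n$.

If $f$ is bounded, then $F$ has non-tangential limits almost everywhere on $\partial D$ and is their Poisson integral \cite[Ch.~I]{Stein}. Formula \eqref{eq:rep} then defines $f(z_J)$ for almost every $z\in\partial D$ and every $J$. These are the \emph{boundary values} of $f$, and we keep the letters $f$ and $F$ for them. On $\partial\OO$ we use the image of the product measure of $\partial D\times\s^n$. For the ball, the boundary values are the radial limits and the null sets are the usual ones.

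\begin{definition}
A bounded slice-regular map $f:\OO\to\hh^N$ is \emph{inner} if $|f|=1$ almost everywhere on $\partial\OO$. When $N=1$ we call it an \emph{inner function}.
\end{definition}

Every proper slice-regular map $\OO\to\B^N$ is inner. Let $\rho$ be a $\mathcal C^2$ defining function of $D$, and let $\partial_*D$ be the open subset of $\partial D$ where all the derivatives $\partial\rho/\partial z_m$ are different from zero.

\begin{proposition}\label{pro:boundary}
Let $E\subseteq\partial D$ have positive measure.
\begin{enumerate}
\item[(i)] The set $\partial_*D$ has full measure in $\partial D$.
\item[(ii)] Let $\Delta$ be bounded and real analytic on $D$, and holomorphic in one variable $z_m$. If $\Delta$ has non-tangential limit $0$ on $E$, then $\Delta\equiv0$.
\item[(iii)] If $\varphi$ is pluriharmonic on a connected open set containing $E$ and vanishes on $E$, then $\varphi\equiv0$.
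\end{enumerate}
\end{proposition}

\begin{proof}
We use the fact that the differential of a $\mathcal C^1$ function on $\partial D$ vanishes almost everywhere on its zero set.

(i) Where $\partial\rho/\partial z_m=0$, the $z_m$-direction is complex tangent to $\partial D$. At almost all such points we would therefore have $\partial^2\rho/\partial z_m\partial\ov z_m=0$, which strict pseudoconvexity forbids.

(ii) On $\partial_*D$, the projection which forgets $z_m$ is a submersion. By Fubini's theorem there is a family of positive measure of complex lines, parallel to the $z_m$-axis, each of which cuts $\partial D$ transversally along an arc meeting $E$ in positive length. By Privalov's uniqueness theorem, $\Delta$ vanishes on a non-empty open subset of each of these lines. So the zero set of $\Delta$ has positive measure in $D$, and $\Delta\equiv0$.

(iii) We may assume that $\varphi$ is real. At almost every point of $E$, the first and second derivatives of $\varphi_{|\partial D}$ vanish. At such a point $d\varphi=\lambda\,d\rho$ for some real $\lambda$, and the Hessians of $\varphi$ and $\lambda\rho$ agree on the tangent space. Comparing Levi forms gives $\lambda=0$. Thus the holomorphic functions $\partial\varphi/\partial z_h$ vanish on a set of positive $(2n-1)$-dimensional measure, and hence identically.
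\end{proof}

\subsection*{Two theorems on complex balls}

\begin{theorem}[Forstneri\v c \cite{Forstneric}, Cima--Suffridge \cite{CS}]\label{teo:FCS}
Let $n\ge2$, and let $G$ be a holomorphic map from a connected neighbourhood of a point of $\partial B^n$ to $\C^M$. Assume that $|G|=1$ on $\partial B^n$ near that point. Then $G$ is the restriction of a rational map which is holomorphic near $\ov{B^n}$ and satisfies $|G|=1$ on $\partial B^n$.
\end{theorem}

\begin{theorem}[Alexander \cite{Alexander}]\label{teo:complexAlexander}
For $n\ge2$, every proper holomorphic map $B^n\to B^n$ is an automorphism. In particular, it is holomorphic near $\ov{B^n}$.
\end{theorem}

\section{An exchange identity for slice-regular maps}\label{sec:exchange}

In order to treat the conditions $|f|=1$ and $|f|=|g|$ together, we fix signs $\eta_1,\ldots,\eta_N\in\{\pm1\}$ and set
\[
\la A,B\ra=\sum_{k=1}^N\eta_kA_kB_k^*\in M_2(\C)\quad\text{for }A,B\in\hh^N\otimes\C.
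\]
On $\hh^N$ this is a non-degenerate quaternionic Hermitian form. All signs are $+1$ unless we say otherwise. The \emph{kernel} of a slice-regular map $f:\OO\to\hh^N$ is
\[
\kappa(z;w)=\la F(z),F(\ov w)\ra=\sum_{k=1}^N\eta_kF_k(z)F_k(w)^c,
\]
where $F_1,\ldots,F_N$ now denote the $2\times2$ blocks of $F$. It is holomorphic on $D\times D$, and $\kappa(z;w)^c=\kappa(w;z)$.

Given $m\in\{1,\ldots,n\}$, we write $z=(z',t,z'')$ with $z'\in\C^{m-1}$, $t=z_m$ and $z''\in\C^{n-m}$.

\begin{definition}
The \emph{$m$-th exchange identity} is the equation
\begin{equation}\label{eq:exchange}
\kappa(z',t,z'';w',t,w'')=\kappa(w',t,z'';z',t,w'').
\end{equation}
We say that $f$ has the \emph{exchange property} if \eqref{eq:exchange} holds for every $m$ whenever the four points involved belong to $D$.
\end{definition}

For $m=1$ the identity is trivial. To relate the others to the modulus of $f$, we sum \eqref{eq:rep} one variable at a time. Fix $z$ and $J$. For $\eps\in\{+,-\}^m$ let
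\[
f_m^\eps=\sum_{\delta\in\{+,-\}^{n-m}}\Pi^\delta F(z^{(\eps,\delta)}),\qquad\text{where }\Pi^\delta=P_{m+1}^{\delta_1}\cdots P_n^{\delta_{n-m}}.
\]
These partial sums play the role of the Almansi components of \cite{Perotti}. They do not depend on $J_1,\ldots,J_m$, and
\begin{equation}\label{eq:recursion}
f_0=f(z_J),\qquad f_{m-1}^\eps=P_m^+f_m^{(\eps,+)}+P_m^-f_m^{(\eps,-)},\qquad f_n^\eps=F(z^\eps).
\end{equation}

\begin{proposition}\label{pro:exchange}
Let the signs $\eta_k$ be arbitrary, let $c\in\R$, and let $f:\OO\to\hh^N$ be bounded and slice-regular. Assume that $\la f,f\ra=c$ on a subset of $\partial\OO$ of positive measure. Then:
\begin{enumerate}
\item[(i)] $\la F,F\ra=c$ on a subset of $\partial D$ of positive measure.
\item[(ii)] Every point of $D\cap\R^n$ has a neighbourhood in $\C^n$ on which all the exchange identities hold.
\item[(iii)] If $D$ is convex, then $f$ has the exchange property.
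\end{enumerate}
\end{proposition}

\begin{proof}
For almost every $z\in\partial D$, the function $J\mapsto\la f(z_J),f(z_J)\ra$ is defined and real analytic on the connected manifold $\s^n$. By Fubini's theorem, it is identically equal to $c$ for all $z$ in a set $E$ of positive measure. Fix $z\in E$.

Suppose that $A,B\in\hh^N\otimes\C$ and that $X=P^+(I)A+P^-(I)B$ satisfies $\la X,X\ra=c$ for every $I\in\s$. Then, for every $I$,
\[
P^+\la A,A\ra P^+=cP^+,\qquad P^-\la B,B\ra P^-=cP^-,\qquad P^+\la A,B\ra P^-=0.
\]
The first two equations give $\la A,A\ra=\la B,B\ra=c$. The third says that $\la A,B\ra$ preserves every line of $\C^2$, so it is scalar. Applying this to \eqref{eq:recursion} for $m=1,\ldots,n$ in turn, we find that for all $J$, all $m$ and all $\eps\in\{+,-\}^{m-1}$
\begin{equation}\label{eq:scalar}
\big\la f_m^{(\eps,\pm)},f_m^{(\eps,\pm)}\big\ra=c\qquad\text{and}\qquad\big\la f_m^{(\eps,+)},f_m^{(\eps,-)}\big\ra\ \text{ is scalar}.
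\end{equation}
The case $m=n$ gives (i).

Now fix $m$, and take $\eps=(+,\ldots,+)$ and $J_{m+1}=\cdots=J_n=I$. With $P^\pm=P^\pm(I)$,
\begin{align*}
f_m^{(\eps,+)}&=P^+F(z',t,z'')+P^-F(z',t,\ov{z''}),\\
f_m^{(\eps,-)}&=P^+F(z',\ov t,z'')+P^-F(z',\ov t,\ov{z''}).
\end{align*}
The two diagonal entries of a scalar matrix coincide. Hence \eqref{eq:scalar} gives $\tr(P^+A_1)=\tr(P^-A_2)$, where
\[
A_1=\kappa(z',t,z'';\ov{z'},t,\ov{z''}),\qquad A_2=\kappa(z',t,\ov{z''};\ov{z'},t,z'').
\]
Since $\tr(P^-A_2)=\tr(P^+A_2^c)$ and $I$ is arbitrary, $A_1=A_2^c$. This means that
\[
\Delta(z)=\kappa(z',t,z'';\ov{z'},t,\ov{z''})-\kappa(\ov{z'},t,z'';z',t,\ov{z''})
\]
has non-tangential limit $0$ on $E$. The function $\Delta$ is bounded and real analytic on $D$, and it is \emph{holomorphic in $t$}. By Proposition \ref{pro:boundary}(ii), $\Delta\equiv0$.

The two sides of \eqref{eq:exchange} are holomorphic in $(z',w',t,z'',w'')$, and we have shown that they agree when $w'=\ov{z'}$ and $w''=\ov{z''}$. Therefore they agree on every component of their common domain which meets this subspace. This proves (ii). If $D$ is convex, so is that domain, and (iii) follows.
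\end{proof}

Conversely, the exchange property reduces the modulus of $f$ to that of $F$.

\begin{proposition}\label{pro:converse}
Let $f:\OO\to\hh^N$ have the exchange property, and let $z\in D$. If $c_1\le F(z^\eps)F(z^\eps)^*\le c_2$ as Hermitian matrices for every $\eps$, then $c_1\le|f(z_J)|^2\le c_2$ for every $J\in\s^n$.
\end{proposition}

\begin{proof}
Fix $m$ and $\eps\in\{+,-\}^{m-1}$, and put $y=(z')^\eps$ and $v=z''$. Then
\[
X:=\big\la f_m^{(\eps,+)},f_m^{(\eps,-)}\big\ra=\sum_{\delta,\sigma}\Pi^\delta\,\kappa(y,t,v^\delta;\ov y,t,v^{-\sigma})\,(\Pi^\sigma)^*.
\]
We have $(\Pi^\delta)^c=(\Pi^{-\delta})^*$. Applying the anti-automorphism $c$ and replacing $(\delta,\sigma)$ by $(-\sigma,-\delta)$, we obtain
\[
X^c=\sum_{\delta,\sigma}\Pi^\delta\,\kappa(\ov y,t,v^\delta;y,t,v^{-\sigma})\,(\Pi^\sigma)^*.
\]
By \eqref{eq:exchange}, $X^c=X$. So $X$ is scalar and $P_m^+XP_m^-=0$. Now \eqref{eq:recursion} gives
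\[
\la f_{m-1}^\eps,f_{m-1}^\eps\ra=\sum_\pm P_m^\pm\big\la f_m^{(\eps,\pm)},f_m^{(\eps,\pm)}\big\ra P_m^\pm,
\]
and the two bounds pass from $m=n$ down to $m=0$.
\end{proof}

\section{Continuation across the boundary and uniqueness}\label{sec:continuation}

In this section $n\ge3$, and we only use the exchange identity with $m=2$. By a \emph{real box} we mean a product $S\times T\times U\subseteq D\cap\R^n$ of two open intervals $S,T$ and an open box $U\subseteq\R^{n-2}$. On a real box the identity reads
\begin{equation}\label{eq:real}
\la f(s,t,u),f(s_0,t,u_0)\ra=\la f(s_0,t,u),f(s,t,u_0)\ra.
\end{equation}
The variables $s$ and $u$ occur together on the left, but are separated on the right.

\begin{proposition}\label{pro:continuation}
Let $n\ge3$, let the signs $\eta_k$ be arbitrary, and let $f:\OO\to\hh^N$ be slice-regular. Assume that \eqref{eq:real} holds on a real box $S\times T\times U$. Assume also that, for each $t\in T$, the form $\la\ ,\ \ra$ is non-degenerate on the left $\hh$-span of $f(S\times\{t\}\times U)$. Then $F$ extends meromorphically across every point of $\partial_*D$.
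\end{proposition}

\begin{proof}
Let $\phi_1,\ldots,\phi_{4N}$ be the coordinates of $F$ in a real basis of $\hh^N$. They are holomorphic on $D$ and real at real points. Put $r=4N^2$.

Fix $t\in T$, and choose a basis $f(s_a,t,u_a)$ of the span; it has at most $N$ elements. By non-degeneracy, $f(s,t,u)$ is a fixed $\R$-linear function of the products
\[
\la f(s,t,u),f(s_a,t,u_a)\ra=\la f(s_a,t,u),f(s,t,u_a)\ra.
\]
Hence every function $s\mapsto\phi_j(s,t,u)$ is a linear combination of the at most $r$ functions $s\mapsto\phi_k(s,t,u_a)$. In other words, the matrix $\big(\phi_j(s,t,u)\big)$, with rows indexed by $s$ and columns by $(j,u)$, has rank at most $r$.

By differentiating its minors, we see that the matrix $\big(\partial_{z_1}^k\partial_{z''}^\ell\phi_j(z)\big)$, with rows indexed by $k$ and columns by $(j,\ell)$, has rank at most $r$ on the box. Since $D$ is connected, the same is true at every $z\in D$. Taylor expansion and the identity principle now give the following statement:
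\begin{quote}
$(\ast)$ If $V_0\subseteq\C$ and $W_0\subseteq\C^{n-2}$ are open balls and $V_0\times\{t\}\times W_0\subseteq D$, then the matrix $\big(\phi_j(z_1,t,z'')\big)$, with rows $z_1\in V_0$ and columns $(j,z'')$, $z''\in W_0$, has rank at most $r$.
\end{quote}

Let $p=(p_1,p_2,p'')\in\partial_*D$, and let $\nu=(\nu_1,\nu_2,\nu'')$ be the outer normal at $p$. Since $\nu_1\ne0$ and $\nu''\ne0$, there is $\delta>0$ such that
\[
p-(\sigma\nu_1,0,\tau\nu'')\in D\quad\text{for all }(\sigma,\tau)\in[0,\delta]^2\setminus\{(0,0)\}.
\]
Put $q=p-\delta(\nu_1,0,\nu'')$. We can choose convex open neighbourhoods $V$ and $W$ of the segments $[p_1,q_1]$ and $[p'',q'']$, balls $V_0\subseteq V$ and $W_0\subseteq W$ centred at $q_1$ and $q''$, and a disc $T_0$ centred at $p_2$, such that
\[
V\times T_0\times W_0\subseteq D\qquad\text{and}\qquad V_0\times T_0\times W\subseteq D.
\]
We may assume $F\not\equiv0$. Consider the square matrices $M(t)=\big(\phi_{j_b}(v_a,t,w_b)\big)_{a,b}$, with $v_a\in V_0$ and $w_b\in W_0$, whose determinant is not identically zero on $T_0$. By $(\ast)$ we can choose one of maximal size. All its bordered minors vanish, so on $V_0\times T_0\times W_0$
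\begin{equation}\label{eq:skeleton}
\phi_j(z_1,t,z'')=\sum_{a,b}\phi_{j_b}(z_1,t,w_b)\,\big(M(t)^{-1}\big)_{ba}\,\phi_j(v_a,t,z'').
\end{equation}
The right-hand side is meromorphic on the neighbourhood $V\times T_0\times W$ of $p$. Equality persists on the component of $D\cap(V\times T_0\times W)$ containing $q$. This component contains the segment $[q,p)$, and therefore all the points of $D$ close to $p$.
\end{proof}

\begin{remark}
For a definite form, \eqref{eq:real} says that a positive kernel of finite rank is equal to its partial transpose. The first step of the proof is an elementary relative of the rank inequality for states with positive partial transpose in quantum information theory \cite{HSTT}, which suggested it.
\end{remark}

The polar set of a meromorphic function has real codimension two, so it meets $\partial D$ in a null set. Hence, in Proposition \ref{pro:continuation}, $F$ extends \emph{holomorphically} across an open subset of $\partial D$ of full measure.

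\begin{theorem}[The boundary modulus determines the function]\label{teo:modulus}
Let $n\ge3$, and let $f,g:\OO\to\hh$ be bounded slice-regular functions. If $|f|=|g|$ on a subset of $\partial\OO$ of positive measure, then $f=gu$ for a constant $u\in\hh$ with $|u|=1$.
\end{theorem}

\begin{proof}
We apply Proposition \ref{pro:exchange} to the map $(f,g):\OO\to\hh^2$, with signs $(+1,-1)$ and $c=0$. It shows that $FF^*=GG^*$ on a set $E\subseteq\partial D$ of positive measure, and that $(f,g)$ satisfies \eqref{eq:real} near every real point. If $g\equiv0$, then $f\equiv0$ by Proposition \ref{pro:boundary}(ii). Otherwise, choose a real box on which \eqref{eq:real} holds and $g$ has no zeros. On this box $\det G=|g|^2\ne0$, so $Q=G^{-1}F$ is meromorphic on $D$.

We claim that $Q$ extends meromorphically across every point $p\in\partial_*D$. Suppose first that $\partial Q/\partial z_1\equiv0$. Then, for small $\delta>0$, we have $Q(z)=Q(z_1-\delta\nu_1,z_2,\ldots,z_n)$ for all $z\in D$ near $p$, and the right-hand side is the required extension.

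If $\partial Q/\partial z_1\not\equiv0$, then $Q=g^{-1}f$ takes different values at two points $(s_1,t,u)$ and $(s_2,t,u)$ of the box. After shrinking $T$, this holds for every $t\in T$. The values of $(f,g)$ at these two points are left linearly independent, so they span $\hh^2$. By Proposition \ref{pro:continuation}, both $F$ and $G$ extend, and the claim follows.

We can therefore choose a point $p\in\partial D$ across which $Q$ extends holomorphically, and all of whose neighbourhoods meet $E$ in positive measure. By Proposition \ref{pro:boundary}(ii), $G$ is invertible almost everywhere on $\partial D$. Hence $QQ^*=1$ at almost every point of $E$ near $p$.

Let $\zeta$ be a unit complex number which is not an eigenvalue of $Q(p)$, and let $C=(\zeta+Q)(\zeta-Q)^{-1}$ near $p$. The entries of $C+C^*$ are pluriharmonic, and they vanish wherever $Q$ is unitary. By Proposition \ref{pro:boundary}(iii), $C=-C^*$ near $p$, so $C$ is constant. Thus $Q$ is a constant unitary matrix $u$, and evaluation on the box shows that $u\in\hh$. From $F=Gu$ and \eqref{eq:rep} we get $f=gu$.
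\end{proof}

\begin{corollary}\label{cor:inner}
Let $n\ge3$.
\begin{enumerate}
\item[(i)] Every inner function on $\OO$ is constant.
\item[(ii)] There is no proper slice-regular map from $\OO$ to a polydisc $\B^1\times\cdots\times\B^1$, of any dimension.
\item[(iii)] If there is a non-constant inner map $\OO\to\hh^N$, for instance a proper map to $\B^N$, then a dense open subset of $\partial D$ is real analytic.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), take $g=1$ in Theorem \ref{teo:modulus}. In (ii), some component of the map would have modulus one on a boundary set of positive measure. It would then be a constant of modulus one, which is impossible.

For (iii), Propositions \ref{pro:exchange} and \ref{pro:continuation} show that $F$ extends holomorphically across a dense open subset of $\partial D$. Let $\Phi$ be a non-constant row of $F$. The proof of Proposition \ref{pro:exchange}(i) gives $|\Phi|=1$ almost everywhere on $\partial D$, and so $|\Phi|<1$ in $D$. By the Hopf lemma, $|\Phi|^2-1$ is a real analytic defining function of $D$ near each point of that open subset.
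\end{proof}

\section{Rationality of inner maps of the ball}\label{sec:rational}

We call a slice-regular map $f$ on $\B^n$ \emph{rational} if $F=P/q$, where $P$ is a polynomial with coefficients in $\hh^N$ and $q$ is a polynomial with real coefficients and no zeros on $\ov{B^n}$. Such a map is a quotient of ordered polynomials with respect to the slice product, and it is slice-regular on a larger ball.

\begin{theorem}[Rationality without boundary regularity]\label{teo:rational}
Let $n\ge3$ and $N\ge1$, and let $f:\B^n\to\hh^N$ be bounded, slice-regular and non-constant. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $|f|=1$ on a subset of $\partial\B^n$ of positive measure.
\item[(ii)] $f$ is rational, has the exchange property, and $FF^*=1$ on $\partial B^n$.
\item[(iii)] $f$ is a proper map from $\B^n$ to $\B^N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i). By Proposition \ref{pro:exchange}, $f$ has the exchange property and $FF^*=1$ on a set $E\subseteq\partial B^n$ of positive measure. The form is definite, so Proposition \ref{pro:continuation} applies. Hence $F$ extends holomorphically across some point $p$ all of whose neighbourhoods meet $E$ in positive measure. By real analyticity, $FF^*=1$ on the sphere near $p$.

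Theorem \ref{teo:FCS}, applied to the two rows of $F$, shows that the entries of $F$ are rational, with a common denominator $q_0$ that has no zeros on $\ov{B^n}$. The polynomial $q(z)=q_0(z)\ov{q_0(\ov z)}$ has real coefficients. The polynomial $qF$ is $\hh^N$-valued at real points, so it has coefficients in $\hh^N$. By real analyticity again, $FF^*=1$ on the whole sphere. This proves (ii).

Assume (ii). For every unit row vector $\xi\in\C^2$, the maximum principle gives $|\xi F|\le1$ on $B^n$. If equality held at an interior point, then $|f(0)|=|\xi F(0)|=1$. Both rows of $F$ would then have norm one at $0$, and $F$ would be constant. So $FF^*<1$ on $B^n$, while $FF^*\to1$ at the boundary. Proposition \ref{pro:converse} gives (iii). Finally, (iii) clearly implies (i).
\end{proof}

The restriction $n\ge3$ in Theorems \ref{teo:modulus} and \ref{teo:rational} is sharp. In one variable this is shown by an infinite Blaschke product with real zeros. The next example treats two variables.

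\begin{example}\label{ex:two}
Let $n=2$, and let $F:D\to\C^N\subset\hh^N\otimes\C$ be holomorphic, with $F(\ov z)=\ov{F(z)}$. Its kernel $\sum_kF_k(z)F_k(w)$ is symmetric in $z$ and $w$. For $n=2$ this implies the exchange property, so Proposition \ref{pro:converse} applies.

For a holomorphic map $G$ with values in $\C^M$, put $\widetilde G(z)=\ov{G(\ov z)}$. If $G$ is a non-constant inner function on $B^2$ \cite{Aleksandrov,Low1}, then $F=G\widetilde G$ defines a non-constant inner function on $\B^2$. If instead $G:D\to B^M$ is proper, let
\[
F=\Big(\tfrac12(G+\widetilde G),\ \tfrac1{2\ui}(G-\widetilde G)\Big).
\]
Then $FF^*=\frac12(|G|^2+|\widetilde G|^2)$, so $F$ defines a proper slice-regular map $\OO\to\B^{2M}$. By \cite{Dor}, there is a proper slice-regular map $\B^2\to\B^6$ which is not rational. By \cite{Low2}, each of our domains $\OO\subset\hh^2$ has a proper slice-regular map to a ball, even when $\partial D$ is nowhere real analytic. This should be compared with Corollary \ref{cor:inner}(iii).
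\end{example}

\section{Proper self-maps of the ball}\label{sec:proper}

Let $\mathrm{Sp}(n)$ be the group of quaternionic unitary matrices, acting on rows from the right, and write $z\cdot w=\sum_hz_hw_h$. For $a\in\B^n$, put $\sigma_a=\sqrt{1-|a|^2}$ and $B_a=\sigma_a+(1+\sigma_a)^{-1}a^*a$, an $n\times n$ quaternionic matrix. Let $m_a$ be the slice-regular map with matrix form
\[
M_a(z)=(1-za^*)^{-1}(zB_a-a),\qquad za^*=\textstyle\sum_hz_h\ov a_h.
\]
This is the classical formula for the automorphisms of the ball, read with the slice product (compare \cite{Stoppato,AACS}). Since $\|za^*\|\le|z||a|$, it is holomorphic near $\ov{B^n}$. The relations $aB_a=a$ and $B_a^2=\sigma_a^2+a^*a$ show that its kernel $\kappa_a$ satisfies
\begin{equation}\label{eq:kernel}
1-\kappa_a(z;w)=\sigma_a^2\,(1-z\cdot w)\,\Big(1-\sum_hz_h\ov a_h\Big)^{-1}\Big(1-\sum_hw_ha_h\Big)^{-1}.
\end{equation}

The next proof uses the hyperplanes $z\cdot w=1$, as in the linearity theorems for maps of complex balls (see \cite{Faran}).

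\begin{proposition}\label{pro:linear}
Let $n\ge2$, and let $f:\B^n\to\hh^N$ be slice-regular and non-constant. Assume that $F$ is holomorphic near $\ov{B^n}$ and that $FF^*=1$ on $\partial B^n$. Then $N\ge n$. If $N=n$, then $f=m_aU$ for some $a\in\B^n$ and $U\in\mathrm{Sp}(n)$.
\end{proposition}

\begin{proof}
Let $e_1,\ldots,e_n$ be the standard basis, let $p=e_n$, and put $F^c(w)=F(\ov w)^*$. Polarizing the equation $FF^*=1$, we get
\begin{equation}\label{eq:R}
1-F(z)F^c(w)=(1-z\cdot w)R(z,w)
\end{equation}
near $(p,p)$, with $R$ holomorphic. The value $\lambda=R(p,p)$ is the limit of $(1-|f(sp)|^2)/(1-s^2)$ as $s\to1^-$. It is therefore real, and it is positive by the Hopf lemma applied to a non-constant row of $F$.

Let $A_j=\partial_jF(p)\in\hh^N$. Differentiating \eqref{eq:R} gives
\[
A_jf(p)^*=\lambda\delta_{jn}\quad\text{for all }j,\qquad A_jA_k^*=\lambda\delta_{jk}\quad\text{for }j,k<n.
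\]
Hence $A_1,\ldots,A_n$ are left linearly independent, and $N\ge n$. From now on $N=n$. The $2n$ rows of $\partial_1F(z),\ldots,\partial_nF(z)$ then form a basis of $\C^{2n}$ for every $z$ near $p$.

\smallskip
\emph{A differential equation for $F$.} Let $(z,v)$ be close to $(p,e_1)$. Choose $w_0$ close to $p$ with $z\cdot w_0=1$ and $v\cdot w_0=0$. Let $u_1,\ldots,u_{n-2}$ be a basis of $\{u\,|\,z\cdot u=v\cdot u=0\}$. By \eqref{eq:R},
\[
F(z+\tau v)\,F^c\Big(w_0+\sum_k\tau_ku_k\Big)=1\quad\text{for all small }\tau,\tau_k.
\]
Consequently, the rows of $\partial_vF(z)$ and of $\partial_v^2F(z)$ annihilate the $2n-2$ columns of $F^c(w_0)$ and of the $\partial_{u_k}F^c(w_0)$. These columns are independent. Indeed, those of the $\partial_{u_k}F^c(w_0)$ are independent and are annihilated by $F(z)$, whereas $F(z)F^c(w_0)=1$. Their annihilator is thus the two-dimensional row space of $\partial_vF(z)$. Hence $\partial_v^2F(z)\in M_2(\C)\,\partial_vF(z)$.

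Write $\partial_v^2F=\sum_l\Gamma^l(v)\,\partial_lF$, where the $\Gamma^l$ are $M_2(\C)$-valued quadratic forms in $v$, holomorphic in $z$. We have shown that $v_k\Gamma^l(v)=v_l\Gamma^k(v)$ for $v$ near $e_1$, and hence for all $v$. Since $n\ge2$, it follows that $\Gamma^l(v)=2v_l\gamma_v$, with $\gamma_v$ linear in $v$ and holomorphic in $z$. By polarization,
\begin{equation}\label{eq:ode}
\partial_u\partial_vF=\gamma_u\,\partial_vF+\gamma_v\,\partial_uF\quad\text{for all }u,v\in\C^n.
\end{equation}

\smallskip
\emph{Integration.} Let $u,v$ be independent. When we expand by \eqref{eq:ode}, the coefficient of $\partial_uF$ is $2\gamma_v^2$ in $\partial_u(\partial_v^2F)$, and it is $\partial_v\gamma_v+\gamma_v^2$ in $\partial_v(\partial_u\partial_vF)$. Thus $\partial_v\gamma_v=\gamma_v^2$. Along the line $p+\tau v$, with $\gamma=\gamma_v(p)$, we get $\gamma_v=\gamma(1-\tau\gamma)^{-1}$ and then $\partial_vF=(1-\tau\gamma)^{-2}\partial_vF(p)$. Hence, for small $v$,
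\[
F(p+v)=F(p)+(1-\gamma_v(p))^{-1}\sum_jv_jA_j.
\]
The matrices $\gamma_{e_j}(p)$ are quaternions, because $2\gamma_{e_j}(p)A_j=\partial_j^2F(p)\in\hh^n$. Therefore $LF=\Lambda$ on $B^n$, where $L$ and $\Lambda$ are affine in $z$, with coefficients in $\hh$ and $\hh^n$ respectively, and $L(p)=1$.

\smallskip
\emph{Normalization.} Write $(L(z),\Lambda(z))=(1,z)G$, with $G$ a quaternionic matrix of size $n+1$, and let $\Theta=\operatorname{diag}(1,-1,\ldots,-1)$. The function $(1,z)G\Theta G^*(1,w)^T$ is affine in $z$ and in $w$. By \eqref{eq:R} it is divisible by $1-z\cdot w$, and the quotient has value $\lambda$ at $(p,p)$. So $G\Theta G^*=\lambda\Theta$. In particular, $L(0)\ne0$.

After multiplying $L$ and $\Lambda$ on the left by $L(0)^{-1}$, we have $L=1-za^*$ for some $a\in\hh^n$, and $G\Theta G^*=\mu\Theta$ with $\mu>0$. Then also $G^*\Theta G=\mu\Theta$, whence $\mu=1-|a|^2$ and $a\in\B^n$. The matrix
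\[
G_a=\begin{pmatrix}1&-a\\-a^*&B_a\end{pmatrix}
\]
has the same first column as $G$ and satisfies $G_a\Theta G_a^*=\mu\Theta$. It follows that $G_a^{-1}G=\operatorname{diag}(1,U)$ with $U\in\mathrm{Sp}(n)$, that is, $F=M_aU$.
\end{proof}

In two variables Proposition \ref{pro:continuation} is not available. For self-maps we replace it by the following argument.

\begin{proposition}\label{pro:two}
If $f:\B^2\to\B^2$ is proper and slice-regular, then $F$ is holomorphic near $\ov{B^2}$.
\end{proposition}

\begin{proof}
Suppose that a set of vectors of $\hh^2$ has real mutual Hermitian products. Then its real span has a basis which is orthonormal over $\hh$. The set is therefore contained in $\R^2U$ for some $U\in\mathrm{Sp}(2)$. We use this observation twice.

Assume first that $FF^*$ is scalar throughout $B^2$. By polarization, $\kappa$ is scalar. The values of $f$ at real points then have real mutual products, so $F=\Phi U$ with $\Phi:B^2\to\C^2$ holomorphic. Since $FF^*=|\Phi|^2$, the map $\Phi$ is a proper self-map of $B^2$, and Theorem \ref{teo:complexAlexander} applies.

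Otherwise there is a disc $T_0$ such that, for each $t\in T_0$, the matrix $F(z_1,t)F(z_1,t)^*$ fails to be scalar for some $z_1$. By Proposition \ref{pro:exchange} with $m=2$, the matrix $\kappa(z_1,t;w_1,t)$ is always scalar. So for each real $t$, the values $f(s,t)$ with $s$ real span a real space of dimension at most two. Applying the identity principle to the $3\times3$ minors, we see that for every $t$ in the unit disc the complex span $Y_t$ of the matrices $F(z_1,t)$ has dimension at most two.

Let $t\in T_0$. There is a traceless Hermitian matrix $Z$ such that the Hermitian form $\chi(A)=\tr(ZAA^*)$ is not identically zero on $Y_t$. Diagonalize $\chi$ in a basis of $Y_t$ which is orthonormal for $\tr(AA^*)$. Let $\lambda_k$ be its eigenvalues, and let $\psi_k(z_1)$ be the coordinates of $F(z_1,t)$. As $z_1$ tends to the boundary of its disc, $FF^*\to1$, and so
\[
\sum_k|\psi_k|^2\to2,\qquad\sum_k\lambda_k|\psi_k|^2\to0.
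\]
This forces $\dim Y_t=2$ and $\lambda_1\ne\lambda_2$. Each $|\psi_k|$ then tends to a constant, so $\psi_k$ is a constant multiple of a finite Blaschke product. Thus $F(\cdot,t)$ is rational for every $t\in T_0$.

Let $\phi=\sum_kc_k(t)z_1^k$ be an entry of $F$; the $c_k$ are holomorphic on the unit disc. For some $d$ and uncountably many $t$, the function $\phi(\cdot,t)$ is a quotient of polynomials of degree at most $d$. For these $t$, the vectors $(c_k(t),\ldots,c_{k-d}(t))$ with $k>d$ do not span $\C^{d+1}$. Hence all their minors of order $d+1$ vanish identically in $t$. By Cramer's rule there is a non-zero $q=\sum_{k\le d}q_k(t)z_1^k$, with coefficients holomorphic on the unit disc, such that $q\phi$ is a polynomial in $z_1$ of degree at most $d$.

So $F$ is meromorphic on $\C\times B^1$, and it extends holomorphically across some point of $\partial B^2$. Theorem \ref{teo:FCS}, applied to the rows of $F$, concludes the proof.
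\end{proof}

By \eqref{eq:slice} and \eqref{eq:kernel}, every $m_a$ has modulus one at the points of $\partial\B^n$ whose coordinates commute. The remaining points impose a restriction on $a$.

\begin{definition}
A point $a\in\B^n$ is \emph{admissible} if one of the following holds:
\begin{enumerate}
\item[(a)] $a=(0,\ldots,0,a_n)$ with $a_n\in\hh$.
\item[(b)] $a\in\R^n$, and there is $m<n$ such that $a_h=0$ for all $h\notin\{m,m+1\}$.
\end{enumerate}
\end{definition}

\begin{theorem}[Alexander's theorem in several quaternionic variables]\label{teo:Alexander}
Let $n\ge2$. The proper slice-regular maps $\B^n\to\B^n$ are exactly the maps $m_aU$, with $a$ admissible and $U\in\mathrm{Sp}(n)$. Each of them is a real analytic diffeomorphism of $\B^n$ which sends $a$ to $0$.
\end{theorem}

\begin{proof}
Let $f$ be proper. By Theorem \ref{teo:rational} if $n\ge3$, and by Proposition \ref{pro:two} if $n=2$, we can apply Proposition \ref{pro:linear}. So $f=m_aU$. By Propositions \ref{pro:exchange} and \ref{pro:converse} and by \eqref{eq:kernel}, the map $m_aU$ is a proper self-map if and only if $m_a$ has the exchange property.

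In view of \eqref{eq:kernel}, the $m$-th exchange identity says that the polynomial
\[
\Big(b-\sum_{j<m}w_ja_j\Big)\Big(b'-\sum_{j<m}z_j\ov a_j\Big),
\]
where
\[
b=1-ta_m-\sum_{k>m}w_ka_k,\qquad b'=1-t\ov a_m-\sum_{k>m}z_k\ov a_k,
\]
is symmetric in $z'$ and $w'$. Its part of degree one in $(z',w')$ is symmetric if and only if $a_jb'=b\ov a_j$ for all $j<m$. This means that
\[
a_j\in\R,\qquad a_j(a_m-\ov a_m)=0,\qquad a_ja_k=0\qquad(j<m,\ k>m).
\]
The part of degree two is then symmetric as well. These conditions hold for all $m=2,\ldots,n$ precisely when $a$ is admissible.

It remains to prove the last assertion for $m_a$, with $a$ admissible. Let $C=\{n\}$ in case (a) and $C=\{m,m+1\}$ in case (b). Define an $\R$-linear operator $T_x$ on $\hh$ by
\[
T_xy=x_ny\,\ov a_n\quad\text{in case (a)},\qquad T_xy=a_mx_my+a_{m+1}yx_{m+1}\quad\text{in case (b)}.
\]
It depends $\R$-linearly on $x_C=(x_h)_{h\in C}$, and $\|T_x\|<1$ on the ball. Let $g=g(x_C)$ be the function with matrix form $(1-za^*)^{-1}$, and let $y=m_a(x)$. In both cases all the coefficients of $M_a$ commute with each other. Remark \ref{rem:products} then gives $g-T_xg=1$, so that $g$ has no zeros. It also gives
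\begin{gather}
y_h=\sigma_ax_hg\quad(h<\min C),\qquad y_h=\sigma_agx_h\quad(h>\max C),\label{eq:outer}\\
y_h-T_xy_h=(xB_a-a)_h\quad(h\in C).\label{eq:core}
\end{gather}

Equations \eqref{eq:core} involve only $x_C$ and $y_C$, and they determine $y_C$ from $x_C$ because $\|T_x\|<1$. Setting the other variables equal to zero, we see that $x_C\mapsto y_C$ is a proper self-map of $\B^{|C|}$.

For fixed $y_C$, equations \eqref{eq:core} are real affine in $x_C$. A non-empty fibre is therefore the intersection of the open ball with an affine subspace. Since the fibre is compact, this subspace is a point. Hence $x_C\mapsto y_C$ is injective, and the linear part of \eqref{eq:core} in $x_C$ has trivial kernel. Differentiating \eqref{eq:core}, we find that the differential of $x_C\mapsto y_C$ is injective too.

By \eqref{eq:outer}, $m_a$ is an injective local diffeomorphism. Being proper, it maps onto $\B^n$. Finally, \eqref{eq:outer} and \eqref{eq:core} give $y=0$ at $x=a$.
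\end{proof}

\begin{remark}
For $n\ge3$, Theorem \ref{teo:rational}, Proposition \ref{pro:linear} and Theorem \ref{teo:Alexander} determine all inner maps $\B^n\to\hh^N$ with $N\le n$. They are constant if $N<n$, and they are constant or of the form $m_aU$, with $a$ admissible, if $N=n$. For $N>n$, Theorem \ref{teo:rational} reduces the problem to algebraic identities but does not provide a list. Non-injective examples occur in that range, such as the Whitney-type map
\[
(x_1,\ldots,x_n)\longmapsto(x_1,\ldots,x_{n-1},\,x_1x_n,\ldots,x_{n-1}x_n,\,x_n^2).
\]
\end{remark}

\end{document}
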